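\documentclass[letterpaper]{scrartcl}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.1cm]{geometry}

\setkomafont{disposition}{\bfseries}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Nash}{\mathrm{Nash}}
\newcommand{\SL}{\mathrm{SL}}

\title{Abelian quotients of groups of Nash and of real-analytic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

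\begin{document}
\maketitle

\begin{abstract}
We ask whether the perfectness theorems for identity components of diffeomorphism groups extend to Nash manifolds and to arbitrary open manifolds. Both answers are negative. For every connected affine Nash manifold of positive dimension, the group of Nash diffeomorphisms isotopic to the identity maps onto the multiplicative group of positive rationals. It is therefore never perfect or simple. Turning to open manifolds, we show that the real-analytic diffeomorphisms isotopic to the identity of any surface of infinite type form a group with uncountable abelianization. The same holds in every lower regularity. It follows that the identity component of the homeomorphism group, or of the smooth diffeomorphism group, of a surface is perfect if and only if the surface has finite type.
\end{abstract}

\section{Introduction}
This paper concerns homomorphisms from identity components of diffeomorphism groups to abelian groups. A long line of theorems says that there are no non-trivial ones. For a closed connected manifold, the identity component is simple in the topological category by work of Anderson, Fisher, and Edwards and Kirby \cite{anderson,fisher,EK}, in the smooth category by Thurston \cite{thurston}, and in class $C^r$, with $r\neq \dim M+1$, by Mather \cite{mather}. In the real-analytic category, Herman \cite{herman} proved simplicity for tori, and Tsuboi \cite{tsuboi} proved perfectness for many manifolds with a circle action. For open manifolds and no restriction on supports, McDuff \cite{mcduff} proved perfectness, in the topological and smooth categories, when the manifold is the interior of a compact one.

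Two cases are left out of this picture. One is the Nash category, where maps are required to be algebraic as well as analytic. The other is that of open manifolds of infinite topological type, in any regularity. To our knowledge neither has been decided. We show that perfectness, and with it simplicity, fails in both. The obstruction in the first case is the degree of a field extension. In the second it is a sequence of quasimorphisms carried by covering spaces.

We begin with the definitions for the first case. A Nash manifold is a semialgebraic real-analytic submanifold of some $\R^N$; thus our Nash manifolds are affine. A Nash map is a real-analytic map with semialgebraic graph. Every closed smooth manifold is diffeomorphic to a Nash manifold, which is unique up to Nash diffeomorphism \cite{nash}, \cite[Chapter 14]{BCR}. We write $\Nash(M)$ for the group of Nash diffeomorphisms of $M$, and $\Nash(M)_0$ for the subgroup of those joined to the identity by a Nash isotopy.

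\begin{theorem}\label{nashmain}
Let $M$ be a connected Nash manifold of positive dimension. There is a homomorphism
\[
\deg\colon \Nash(M)\to \Q_{>0}
\]
whose restriction to $\Nash(M)_0$ is onto. Hence every group between $\Nash(M)_0$ and $\Nash(M)$ has a free abelian quotient of infinite rank, and is neither perfect nor simple.
\end{theorem}

The formula for $\deg$ is not new. It is the formula for the modular character of the automorphism group of an algebraically closed field of finite transcendence degree, studied by Rovinsky \cite{rovinsky}. What we prove is that, on every Nash manifold, all its values are attained by global diffeomorphisms isotopic to the identity. The closest earlier result that we know is Zimmermann's computation \cite{zimmermann} of the abelianization of the group of birational diffeomorphisms of the real projective plane. That obstruction is a different one, since $\deg$ is trivial on birational maps.

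For the second case, a surface is a connected, second countable $2$-manifold without boundary, orientable or not. It has infinite type if its fundamental group is not finitely generated. We write $\Homeo(S)_0$ and $\Diff^r(S)_0$ for the groups of maps joined to the identity by an isotopy of the corresponding class, where $r=\omega$ means real-analytic. No condition is imposed on supports. Let $\ell^\infty\subseteq\R^\N$ be the space of bounded sequences.

\begin{theorem}\label{surfacemain}
Let $S$ be a real-analytic surface of infinite type. There is a homomorphism
\[
\Phi\colon \Homeo(S)_0\to \R^\N/\ell^\infty
\]
whose restriction to $\Diff^\omega(S)_0$ is onto. Hence every group between $\Diff^\omega(S)_0$ and $\Homeo(S)_0$ has uncountable abelianization, and is neither perfect nor simple.
\end{theorem}

So the hypothesis in McDuff's theorem cannot be dropped, and in dimension two it is necessary as well as sufficient (Corollary \ref{classification}). The proof uses the fine curve graph of Bowden, Hensel and Webb \cite{BHW}, who showed that identity components for closed orientable surfaces of positive genus are not uniformly perfect. The idea of turning quasimorphisms on infinitely many disjoint subsurfaces into a failure of perfectness is due to Domat \cite{domat}, who applied it to pure mapping class groups. All the elements considered here are trivial in the mapping class group.

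We do not determine the full abelianization in either theorem. Nor do our results bear on Herman's question whether $\Diff^\omega(M)_0$ is simple for every closed connected $M$.

Section \ref{nashsection} contains the proof of Theorem \ref{nashmain} and some consequences. In Section \ref{torussection} we construct a quasimorphism on the torus that detects maps lifted from a four-holed sphere. Section \ref{surfacesection} uses it to prove Theorem \ref{surfacemain}. These last two sections are independent of Section \ref{nashsection}.

\section{Abelian quotients of groups of Nash diffeomorphisms}\label{nashsection}
Throughout this section $M\subseteq \R^N$ is a connected Nash manifold of dimension $n\geq 1$. We use the following standard facts; see \cite[Chapters 2 and 8]{BCR}. The coordinate functions on $M$ generate a field of transcendence degree $n$ over $\R$. A real-analytic function on $M$ is Nash exactly when it is algebraic over this field. Thus the Nash functions form an integral domain whose fraction field $F$ has transcendence degree $n$. Finally, the frontier $\overline M\setminus M$ is a semialgebraic set of dimension less than $n$.

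Call a subfield $K\subseteq F$ \emph{large} if it is a finitely generated extension of $\R$ over which $F$ is algebraic. Any two large subfields lie in a third, and an inclusion of large subfields is a finite extension. For large $K$ and $K'$ we set
\[
(K:K')=\frac{[L:K']}{[L:K]}\in \Q_{>0},
\]
where $L$ is a large subfield containing both. Since degrees multiply in towers, this number does not depend on $L$, and
\begin{equation}\label{cocycle}
(K:K')(K':K'')=(K:K'').
\end{equation}
Each $f\in\Nash(M)$ induces an automorphism $f^*$ of $F$ over $\R$, and
\begin{equation}\label{invariance}
(f^*K:f^*K')=(K:K').
\end{equation}

\begin{lemma}\label{degree}
The number $\deg f=(K:f^*K)$ is the same for all large subfields $K$. The map $\deg\colon\Nash(M)\to\Q_{>0}$ is a homomorphism.
\end{lemma}
\begin{proof}
By \eqref{cocycle} and \eqref{invariance},
\[
(K':f^*K')=(K':K)(K:f^*K)(f^*K:f^*K')=(K:f^*K).
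\]
Since $(fg)^*=g^*f^*$, the same two identities give
\[
\deg(fg)=(K:g^*K)(g^*K:g^*f^*K)=\deg g\cdot \deg f.\qedhere
\]
\end{proof}

It remains to produce diffeomorphisms of prescribed degree. Flows of Nash vector fields are usually transcendental. We will use time-dependent fields whose flows have $n$ polynomial first integrals.

Since $\R^N$ is Nash diffeomorphic to an open ball, we may assume that $M$ is bounded. After reordering the coordinates, we may also assume that
\[
\pi=(x_1,\dots,x_n)\colon \R^N\to\R^n
\]
restricts to a local diffeomorphism at some point of $M$. Then $x_1,\dots,x_n$ are algebraically independent on $M$, so $\R(x_1,\dots,x_n)$ is a large subfield of $F$. We regard polynomials in $x_1,\dots,x_n$ as functions on $\overline M$.

\begin{lemma}\label{field}
There exist a non-zero polynomial $a\in\R[x_1,\dots,x_n]$ and a Nash vector field $V$ on $M$ such that
\begin{enumerate}[(i)]
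\item $dx_1(V)=a$, and $dx_i(V)=0$ for $2\leq i\leq n$;
\item $V$ vanishes at every point of $M$ where $a$ does;
\item $a$ vanishes on $\overline M\setminus M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The gradients $\nabla x_1,\dots,\nabla x_n$ for the metric induced on $M$ are Nash vector fields. Let $w$ be the determinant of their Gram matrix. It is a Nash function, and it is not identically zero by our choice of $\pi$. Let $(c_1,\dots,c_n)$ be the first column of the adjugate of the Gram matrix, and set $Z=\sum_j c_j\nabla x_j$. Then $dx_1(Z)=w$, and $dx_i(Z)=0$ for $2\leq i\leq n$.

The function $w$ is non-zero and algebraic over $\R(x_1,\dots,x_n)$. Clearing denominators in its minimal polynomial gives
\[
a_0+a_1w+\dots+a_kw^k=0,\qquad a_i\in\R[x_1,\dots,x_n],\quad a_0\neq 0.
\]
So $a_0=uw$ for a Nash function $u$. The semialgebraic set $\pi(\overline M\setminus M)$ has dimension less than $n$, so some non-zero polynomial $b$ vanishes on it. Now $a=a_0^2b$ and $V=a_0buZ$ have the required properties.
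\end{proof}

\begin{lemma}\label{isotopy}
For every sufficiently large integer $d$ there exist $\epsilon>0$ and a Nash isotopy $(g_t)_{|t|<\epsilon}$ of $M$ such that $g_0$ is the identity and $\deg g_t=1/d$ for all $t\neq 0$.
\end{lemma}
\begin{proof}
Take $a$ and $V$ from Lemma \ref{field}. Let $e$ be the degree of $a$ in $x_1$, let $d\geq e+2$, and set $Q=x_1^{d-e}a$. This polynomial has degree $d$ in $x_1$. Choose $\epsilon>0$ with $\epsilon|\partial_1Q|\leq \frac12$ on the compact set $\overline M$. For $|t|<\epsilon$ consider the real-analytic vector field
\[
Y_t=-\frac{x_1^{d-e}}{1+t\,\partial_1Q}\,V.
\]

We first check that its trajectories are defined for all $|t|<\epsilon$. A trajectory through a zero of $a$ is constant, by (ii). Along any other trajectory, (i) gives
\[
\frac{da}{dt}=-\frac{x_1^{d-e}\,\partial_1a}{1+t\,\partial_1Q}\,a.
\]
The coefficient of $a$ on the right is bounded. Hence $|a|\geq c$ along the trajectory, for some $c>0$. The set $\overline M\cap\{|a|\geq c\}$ is compact, and it lies in $M$ by (iii). So the trajectory cannot leave $M$ in either time direction. We obtain an isotopy $(g_t)_{|t|<\epsilon}$, starting at the identity, such that $g(t,p)=g_t(p)$ is real-analytic.

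By (i), the functions $x_2,\dots,x_n$ are constant along trajectories. So is $x_1+tQ$, because its derivative is
\[
Q+(1+t\,\partial_1Q)\,dx_1(Y_t)=Q-x_1^{d-e}a=0.
\]
That is,
\begin{equation}\label{integrals}
(x_1+tQ)\circ g_t=x_1,\qquad x_i\circ g_t=x_i\quad(2\leq i\leq n).
\end{equation}
Thus $x_1\circ g$ is a root of the non-zero polynomial $X+tQ(X,x_2,\dots,x_n)-x_1$, and the functions $x_1\circ g,\dots,x_n\circ g$ are all algebraic over $\R(t,x_1,\dots,x_n)$. Each remaining coordinate $x_j$ is algebraic over $\R(x_1,\dots,x_n)$. Composition with $g$ is an injective ring homomorphism, so $x_j\circ g$ is algebraic over $\R(x_1\circ g,\dots,x_n\circ g)$. We conclude that $g$ is a Nash map on $(-\epsilon,\epsilon)\times M$. In particular, $g_t\in\Nash(M)_0$ for all $t$.

Finally, fix $t\neq 0$ and set
\[
K=\R(x_1,x_2,\dots,x_n),\qquad K'=\R(x_1+tQ,x_2,\dots,x_n).
\]
As a polynomial in $x_1$ over $\R(x_2,\dots,x_n)$, the element $x_1+tQ$ has degree $d$. So $K'$ is large and $[K:K']=d$. By \eqref{integrals}, $g_t^*K'=K$. Computing the degree with $K'$ we get $\deg g_t=(K':K)=1/d$.
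\end{proof}

\begin{proof}[Proof of Theorem \ref{nashmain}]
By Lemmas \ref{degree} and \ref{isotopy}, the image of $\Nash(M)_0$ is a subgroup of $\Q_{>0}$ containing every sufficiently large integer. Each positive rational is a quotient of two such integers. The last assertion follows because $\Q_{>0}$ is free abelian on the primes.
\end{proof}

On a closed manifold, Thurston's theorem implies that every smooth diffeomorphism isotopic to the identity is a finite product of time-one maps of flows. The Nash version fails, even with more generators allowed.

\begin{corollary}
The subgroup of $\Nash(M)$ generated by the following elements does not contain $\Nash(M)_0$:
\begin{enumerate}[(a)]
\item the elements of one-parameter subgroups of $\Nash(M)$,
\item the elements of finite order,
\item the elements that are Nash conjugate to a birational diffeomorphism of a non-singular real algebraic set.
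\end{enumerate}
\end{corollary}
\begin{proof}
It suffices to see that all these elements have degree $1$. For (a) and (b) this holds because a free abelian group has no non-trivial divisible or finite subgroup. An element as in (c) preserves a large subfield of $F$, namely the function field of the algebraic set.
\end{proof}

\begin{remark}
The map $z\mapsto z^2(z-4)/(1-4z)$ restricts to an orientation-preserving Nash diffeomorphism of the unit circle. Its degree in our sense is $3$, its degree as a rational function. So it is not a product of commutators of Nash diffeomorphisms. By Herman's theorem, it is a product of commutators of real-analytic ones.
\end{remark}

\section{Quasimorphisms on the torus}\label{torussection}
A quasimorphism on a group $G$ is a map $q\colon G\to\R$ whose defect
\[
D(q)=\sup_{g,h\in G}|q(gh)-q(g)-q(h)|
\]
is finite. It is homogeneous if $q(g^k)=kq(g)$ for all $g\in G$ and $k\in\Z$. A homogeneous quasimorphism is bounded by $D(q)$ on commutators.

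Let $\T^2=\R^2/\Z^2$, with its flat metric. The fine curve graph $\mathcal C^\dagger$ has the essential simple closed curves of $\T^2$ as vertices; these are actual curves, not isotopy classes. Two of them are adjacent if they are disjoint or meet in a single point where they cross. The group $\Homeo(\T^2)$ acts on $\mathcal C^\dagger$ by isometries. We need three known results.

\begin{theorem}[\cite{BHW,BHMMW}]\label{fine}
The graph $\mathcal C^\dagger$ is connected and Gromov hyperbolic. An element of $\Homeo(\T^2)_0$ whose rotation set has non-empty interior acts on it as a hyperbolic isometry.
\end{theorem}

About rotation sets we use only that they are convex \cite{MZ}, and that the rotation set of a lift $\tilde f\colon\R^2\to\R^2$ contains every $k\in\Z^2$ for which $\tilde f(p)=p+k$ has a solution.

\begin{theorem}[Bestvina and Fujiwara \cite{BF}]\label{BFthm}
Given $\delta,\lambda,c$, there is a constant $B$ with the following property. Let $G$ act by isometries on a $\delta$-hyperbolic graph. Let $g_1,g_2\in G$ be hyperbolic elements with invariant $(\lambda,c)$-quasi-geodesics $\ell_1,\ell_2$. Suppose that $d(g\ell_1,\ell_2)>B$ for all $g\in G$. Then some homogeneous quasimorphism on $G$ is not identically zero on the subgroup generated by $g_1$ and $g_2$.
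\end{theorem}

In the language of \cite{BF}, the hypothesis makes $g_1$ and $g_2$ independent and inequivalent. The proof of \cite[Theorem 1]{BF} then constructs words in $g_1$ and $g_2$, together with quasimorphisms on $G$ that are unbounded on their powers.

\begin{theorem}[Edwards and Kirby \cite{EK}]\label{fragmentation}
There exists $m\in\N$ such that every homeomorphism of $\T^2$ uniformly close enough to the identity is a product of $m$ homeomorphisms, each supported in a closed disc.
\end{theorem}

Let $E\subseteq\T^2$ be the set of the four fixed points of the involution $p\mapsto -p$. Call a smooth time-dependent vector field on $\T^2$ \emph{admissible} if it is invariant under this involution and vanishes on a neighborhood of $E$ independent of time. The time-one maps of admissible fields form a subgroup $H$ of $\Homeo(\T^2)_0$, as one sees by concatenating and reversing isotopies. This subgroup is normalized by $\SL_2(\Z)$.

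The next proof applies to $H$ the method used in \cite{BHW} to find inequivalent elements.

\begin{proposition}\label{qm}
There exist a homogeneous quasimorphism $q$ on $\Homeo(\T^2)_0$ and an element $v\in H$ such that $q(v)=1$.
\end{proposition}
\begin{proof}
Choose a smooth, odd, $1$-periodic function $\phi$ that vanishes near $0$ and near $\frac12$, with $\phi(\frac14)=1$. The fields $\phi(y)\partial_x$ and $\phi(x)\partial_y$ are admissible. Let $u\in H$ be the time-one map of the first followed by that of the second. Its natural lift to $\R^2$ satisfies
\[
(0,0)\mapsto(0,0),\qquad (0,\tfrac14)\mapsto(1,\tfrac14),\qquad (\tfrac14,0)\mapsto(\tfrac14,1).
\]
So its rotation set contains the triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$. By Theorem \ref{fine}, $u$ is hyperbolic on $\mathcal C^\dagger$. Join some vertex to its image under $u$ by an edge path, and let $\ell$ be the concatenation of the translates of this path by the powers of $u$. Then $\ell$ is a $u$-invariant quasi-geodesic. Let $B$ be the constant of Theorem \ref{BFthm} for $\mathcal C^\dagger$ and the quasi-geodesic constants of $\ell$.

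Assigning to a curve its slope gives a $1$-Lipschitz map $s$ from the vertices of $\mathcal C^\dagger$ to the Farey graph. This map is invariant under $\Homeo(\T^2)_0$ and equivariant under $\SL_2(\Z)$. By invariance, the vertices of $\ell$ have only finitely many slopes; call this set $\Sigma$. The Farey graph has infinite diameter and $\SL_2(\Z)$ is transitive on its vertices. So there is $A\in\SL_2(\Z)$ with $d(\Sigma,A\Sigma)>B+2$.

The element $AuA^{-1}$ belongs to $H$. It preserves the quasi-geodesic $A\ell$, which has the same constants as $\ell$. For every $g\in\Homeo(\T^2)_0$, the map $s$ sends the vertices of $g\ell$ into $\Sigma$ and those of $A\ell$ into $A\Sigma$. Hence $d(g\ell,A\ell)>B$. Theorem \ref{BFthm} gives a homogeneous quasimorphism that is non-zero on some $v\in H$, and we rescale it.
\end{proof}

We fix $q$ and $v$ as in the proposition, and an admissible field with time-one map $v$.

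\begin{lemma}\label{bounded}
There exist $C,\rho>0$ and a surface $W\subseteq\T^2$, obtained by removing four disjoint open round discs of equal radius centered at the points of $E$, such that
\begin{enumerate}[(i)]
\item the chosen field for $v$ is supported in the interior of $W$;
\item $|q(h)|\leq C$ for every $h\in\Homeo(\T^2)_0$ that moves each point of $W$ by less than $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
A homeomorphism $h$ supported in a closed disc $\Delta$ is a commutator in $\Homeo(\T^2)_0$, by Anderson's argument \cite{anderson}. Indeed, choose $k\in\Homeo(\T^2)_0$ such that the discs $k^i(\Delta)$, $i\geq0$, are disjoint and shrink to a point. Then $\hat h=\prod_{i\geq 0}k^ihk^{-i}$ is a homeomorphism isotopic to the identity, and $h=\hat hk\hat h^{-1}k^{-1}$. So $|q(h)|\leq D(q)$. By Theorem \ref{fragmentation}, there exist $C>0$ and $0<\eta<\frac14$ such that $|q(h)|\leq C$ whenever $h$ moves every point of $\T^2$ by less than $\eta$.

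Set $\rho=\eta/4$. Choose the radius of the four discs less than $\rho$, and small enough for (i) to hold. Let $h$ be as in (ii), and let $\Delta$ be the closure of one of the discs. The curve $h(\partial\Delta)$ lies in the concentric open disc $\Delta'$ of radius $2\rho$, so it bounds a disc inside $\Delta'$. A simple closed curve on the torus bounds at most one disc. Hence $h(\Delta)\subseteq\Delta'$. It follows that $h$ moves every point of $\T^2$ by less than $\eta$.
\end{proof}

\section{Abelian quotients for surfaces of infinite type}\label{surfacesection}
Let $S$ be a real-analytic surface of infinite type. Its fundamental group is free of infinite rank, and so has trivial center. We keep $q,v,W,C$ and $\rho$ from the previous section. The quotient $P=W/\{\pm1\}$ is a four-holed sphere, and $W\to P$ is a double covering.

\begin{lemma}\label{subsurfaces}
There are smooth $\pi_1$-injective embeddings $\iota_j\colon P\to S$, $j\in\N$, whose images $P_j$ are pairwise disjoint and form a locally finite family.
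\end{lemma}
\begin{proof}
Every surface is exhausted by compact connected $\pi_1$-injective subsurfaces. It is enough to embed $P$ outside any one such subsurface $K\subseteq S$. The complement of $K$ has finitely many components, and one of them has infinite type. If $K$ is large enough not to be a disc, this component is $\pi_1$-injective. It contains a compact connected $\pi_1$-injective subsurface with Euler characteristic at most $-2$. Cut the latter into pairs of pants and, if needed, M\"obius bands. Two distinct pairs of pants share a boundary curve. Their union along that curve, with collars of the other boundary curves removed, is the required four-holed sphere.
\end{proof}

For each $j$, the composite $W\to P\to S$ is injective on fundamental groups. Let $S_j\to S$ be the covering associated to its image. Then $W$ lifts to an embedded subsurface of $S_j$, and the inclusion $W\subseteq S_j$ is an isomorphism on fundamental groups. Consequently $S_j$ is obtained from $W$ by attaching a half-open annulus to each boundary circle. We fix a homeomorphism $S_j\cong\T^2\setminus E$ that is the identity on $W$.

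\begin{lemma}\label{lift}
Let $f\in\Homeo(S)_0$. Lift an isotopy from the identity to $f$ to an isotopy of $S_j$ starting at the identity. Its final map extends to an element $\psi_j(f)\in\Homeo(\T^2)_0$ that depends only on $f$. The map $\psi_j$ is a homomorphism.
\end{lemma}
\begin{proof}
The lifted isotopy consists of homeomorphisms, whose inverses come from lifting the isotopy of inverses. Viewed as a level-preserving homeomorphism of $[0,1]\times S_j$, it is proper and preserves each of the four ends. So it extends to an isotopy of $\T^2$ fixing $E$.

Two isotopies from the identity to $f$ differ by a loop of homeomorphisms. The path traced by a point under such a loop represents a central element of $\pi_1(S)$, so it is null-homotopic. Therefore the loop lifts to a loop, and $\psi_j(f)$ is well defined. The pointwise product of two lifted isotopies is the lift of their pointwise product. Hence $\psi_j(fg)=\psi_j(f)\psi_j(g)$.
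\end{proof}

\begin{lemma}\label{realize}
For every sequence of integers $(k_j)$ there exists $f\in\Diff^\omega(S)_0$ such that
\[
|q(\psi_j(f))-k_j|\leq C+D(q)\qquad\text{for all }j.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{bounded} (i), $v^{k_j}$ is the time-one map of an admissible field supported in the interior of $W$. This field descends to $P$, and we transport it to $P_j$ by $\iota_j$. Since the $P_j$ are disjoint and locally finite, these fields add up to a smooth time-dependent field $X$ on $S$ that vanishes outside $\bigcup_jP_j$. We extend $X$ smoothly to all times. The lift of $X$ to $S_j$ preserves $W$, and its time-one map on $W$ is $v^{k_j}$.

Choose a complete Riemannian metric on $S$ for which distinct $P_j$ are at distance at least $1$. Choose also a locally finite family of compact neighborhoods $U_j$ of the $P_j$. By Gr\"onwall's inequality and the uniform continuity of $v^{-k_j}$, there is $\epsilon_j>0$ with the following property. If $Y$ is a smooth time-dependent field with $|Y-X|<\epsilon_j$ on $[0,1]\times U_j$, then the time-one map $h$ of its lift to $S_j$ is defined on $W$, and
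\begin{equation}\label{close}
d\big(v^{-k_j}h(p),\,p\big)<\rho\qquad\text{for all }p\in W.
\end{equation}

By Grauert's theorem \cite{grauert}, $S$ is a closed real-analytic submanifold of a Euclidean space. By Whitney's theorem \cite{whitney}, the components of $X$ can be approximated by real-analytic functions on $\R\times S$, with error smaller than any given positive continuous function. Project such an approximation orthogonally onto the tangent bundle of $S$. In this way we obtain a real-analytic time-dependent field $Y$ such that $|Y-X|<\frac12$ on $[0,1]\times S$, and $|Y-X|<\epsilon_j$ on $[0,1]\times U_j$ for every $j$.

Outside $\bigcup_jP_j$, a trajectory of $Y$ has speed less than $\frac12$. During the time interval $[0,1]$ it therefore meets at most one $P_j$, and it stays in a bounded set. This is true in both time directions. So $Y$ generates a real-analytic isotopy of $S$. Let $f$ be its time-one map. By \eqref{close} and Lemma \ref{bounded} (ii),
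\[
|q(v^{-k_j}\psi_j(f))|\leq C.
\]
Since $q(v^{-k_j})=-k_j$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfacemain}]
Define
\[
\Phi(f)=\big(q(\psi_j(f))\big)_{j\in\N}+\ell^\infty.
\]
By Lemma \ref{lift}, each $q\circ\psi_j$ is a quasimorphism with defect at most $D(q)$. This bound is independent of $j$, so $\Phi$ is a homomorphism. Every real sequence differs from an integer sequence by a bounded one. Thus Lemma \ref{realize} shows that $\Phi$ maps $\Diff^\omega(S)_0$ onto $\R^\N/\ell^\infty$. The latter is a non-zero real vector space, which gives the remaining assertions.
\end{proof}

\begin{corollary}\label{classification}
For a smooth surface $S$ the following are equivalent:
\begin{enumerate}[(a)]
\item $S$ has finite type,
\item $\Homeo(S)_0$ is perfect,
\item $\Diff^\infty(S)_0$ is perfect.
\end{enumerate}
\end{corollary}
\begin{proof}
A surface of finite type is either closed or the interior of a compact surface with boundary. Both groups are perfect by \cite{fisher,EK,thurston} in the first case, and by \cite{mcduff} in the second. If $S$ has infinite type, give it a compatible real-analytic structure and apply Theorem \ref{surfacemain}.
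\end{proof}

For a compact manifold, every homomorphism from the homeomorphism group to a separable topological group is continuous \cite{mann}. On a surface of infinite type this already fails for the identity component.

\begin{corollary}
Let $S$ be a surface of infinite type. Then $\Homeo(S)_0$, with the compact-open topology, has a discontinuous homomorphism onto the discrete group $\Q$. The same is true of $\Diff^r(S)_0$, for $1\leq r\leq\infty$, with the compact-open $C^r$ topology.
\end{corollary}
\begin{proof}
Compose $\Phi$ with a non-zero $\Q$-linear map from $\R^\N/\ell^\infty$ to $\Q$. The composite is onto. It cannot be continuous, because its domain is connected.
\end{proof}

\end{document}
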